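\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Sg}{\mathbf{\Sigma}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\title[Periodic NLS waves of arbitrary amplitude]{Nondegeneracy and stability of periodic traveling waves of arbitrary amplitude for equations of NLS type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leisman, Bronski, Johnson and Marangell showed that, under two genericity conditions, the linearization of a nonlinear Schr\"odinger (NLS) equation about a periodic traveling wave has two Jordan chains of length two at the origin. We determine the Jordan form without either condition, and then decide when the conditions hold. For a class of defocusing nonlinearities containing $-|w|^{2p}w$ for every real $p\ge1$, both conditions hold for \emph{every} wave of non-trivial phase, and every such wave is modulationally stable: the Whitham system is strictly hyperbolic at all amplitudes. For focusing powers $p\geq 1$ and defocusing powers $p>0$ the first condition always holds, and every such wave is transversely unstable for both the elliptic and the hyperbolic two-dimensional equation. Finally, the focusing quintic equation has an open set of modulationally stable waves, contrary to what earlier numerics suggested.
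\end{abstract}

\section{Introduction}

This paper concerns the $x$-periodic traveling waves of
\begin{equation}\label{NLS}
iw_t=w_{xx}+f(|w|^2)w ,
\end{equation}
where $f$ is real and smooth on $(0,\infty)$. We also regard them as solutions of the elliptic ($\epsilon=1$) or hyperbolic ($\epsilon=-1$) equation
\begin{equation}\label{NLS2}
iw_t=w_{xx}+\epsilon w_{zz}+f(|w|^2)w .
\end{equation}
The main example is the power law $f(\rho)=\zeta\rho^p$, which is focusing for $\zeta>0$ and defocusing for $\zeta<0$.

Our starting point is the work of Leisman, Bronski, Johnson and Marangell \cite{LBJM}. Their Theorem 1 says that the generalized kernel of the linearization consists of two Jordan chains of length two, provided that two determinants $\sigma$ and $D$ do not vanish. From this they derive quartic normal forms for the spectrum near the origin, which they evaluate numerically for the cubic and quintic equations. Clarke and Marangell \cite{CM} identified the longitudinal quartic with the characteristic polynomial of the Whitham system. Audiard and Rodrigues \cite{AR}, extending the approach of \cite{BMR}, obtained the normal forms under weaker hypotheses and expressed the stability criteria through the Hessian of an action integral. They evaluated the criteria in the small-amplitude and large-period limits, and proved transverse instability in both.

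For non-trivial phase waves of arbitrary amplitude, the proofs known to us are confined to the integrable cubic equation. There Gallay and H\u{a}r\u{a}gu\c{s} \cite{GH} proved $\sigma\ne0$, and also $D\neq0$ in the defocusing case, and the longitudinal spectrum was computed in \cite{BDN,DS}. Transverse instability of these waves was observed numerically in \cite{TCD,LBJM}. For real-valued profiles it has been proved \cite{NM} with the criterion of Rousset and Tzvetkov \cite{RT}.

Here we evaluate the criteria on the whole parameter domain for non-integrable equations. Theorem \ref{T1} gives the Jordan form for every $f$ and every wave. Theorem \ref{T2} proves $D\ne0$ and modulational stability for a class of defocusing equations. Theorem \ref{T3} proves $\sigma\neq0$ for power laws, and transverse instability follows in Corollary \ref{C2}. The main idea is to regard the Hessian of the action as a quadratic form on polynomials $b(\rho,t)$ that are affine in each variable. Hyperbolicity then reduces to the positivity of four scalar integrals, which concavity bounds below by elliptic integrals.

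Operators are written in calligraphic type, and matrices and vector functions in bold. We write $\Sg[\xi]$ for $\xi\cdot\Sg\xi$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L_2(0,T)$.

\subsection{Traveling waves and the Hessian of the action}

By Galilean invariance it suffices to treat solutions $e^{i\omega t+iS(x)}A(x)$. With $\rho=A^2$ and $F'=f$ they satisfy
\[
S_x=\kappa/\rho,\qquad \rho_x^2=4P(\rho),\qquad P(\rho)=-\kappa^2+2E\rho-\omega\rho^2-\rho F(\rho).
\]
Throughout, a \emph{wave} is a solution with $\kappa>0$ for which $\rho$ oscillates between simple zeros $0<\rho_-<\rho_+$ of $P$. This is the domain $\Omega$ of \cite{LBJM}. We normalize $\rho(0)=\rho_-$ and $S(0)=0$. With all integrals in $\rho$ taken over $[\rho_-,\rho_+]$, the period, mass, phase increment and action are
\[
T=\int\frac{d\rho}{\sqrt P},\quad M=\int\frac{\rho\,d\rho}{\sqrt P},\quad \eta=\int\frac{\kappa\,d\rho}{\rho\sqrt P},\quad K=\int\frac{\sqrt P}{\rho}\,d\rho ,
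\]
so that $K_E=T$, $K_\kappa=-\eta$ and $K_\omega=-M/2$.

Let $\Sg$ be the Hessian at $c=0$ of
\[
(E,\kappa,c,\omega)\mapsto K(E-c\kappa/2,\ \kappa,\ \omega+c^2/4),
\]
and let $\Sg_{il}$ be its $2\times2$ blocks. For $\xi=(\alpha,\beta)\in\mathbb R^2\times\mathbb R^2$, let $\delta$ denote the derivative in the direction $\delta E=\alpha_1-\kappa\beta_1/2$, $\delta\kappa=\alpha_2$, $\delta\omega=\beta_2$. Then
\begin{align}
\Sg[\xi]&=\delta^2K-T\alpha_2\beta_1-\tfrac14M\beta_1^2,\label{Sform}\\
\Sg\xi&=\big(\delta T,\ -\delta\eta-\tfrac12T\beta_1,\ -\tfrac12\delta(\kappa T)-\tfrac14M\beta_1,\ -\tfrac12\delta M\big).\label{Svec}
\end{align}
In the variables $(\delta\kappa,\delta E,\delta\omega,-\beta_1/2)$, the matrix of \eqref{Sform} is the $4\times4$ matrix of \cite[Theorem 1]{LBJM}. The two genericity determinants are therefore
\[
\sigma=T_E\eta_\kappa-T_\kappa\eta_E=-\det\Sg_{11},\qquad D=4\det\Sg .
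\]
We also need the matrix $\B=\left(\begin{smallmatrix}0&\mathbf I\\ \mathbf I&0\end{smallmatrix}\right)$, for which $\B[\xi]=2\alpha\cdot\beta$.

Write $P=RQ$ with $R=(\rho-\rho_-)(\rho_+-\rho)$, so that $Q>0$ on $[\rho_-,\rho_+]$. For smooth $u$ define the Hadamard finite part
\begin{equation}\label{ell}
\ell(u)=-\,\mathrm{f.p.}\!\int uP^{-3/2}d\rho=\int(\bar h-h)R^{-3/2}d\rho,\qquad h=uQ^{-3/2},
\end{equation}
where $\bar h$ is the affine function equal to $h$ at $\rho_\pm$. The usual rules for finite parts give
\begin{equation}\label{rules}
\ell(uP)=-\!\int\frac{u\,d\rho}{\sqrt P},\qquad \ell(uP')=-2\!\int\frac{u'\,d\rho}{\sqrt P},\qquad \delta\!\int\frac{u\,d\rho}{\sqrt P}=\frac12\ell(u\,\delta P).
\end{equation}
We identify $\xi$ with the polynomial
\[
b(\rho,t)=\alpha_1\rho-\kappa\alpha_2-\tfrac12t\,(\kappa\beta_1+\beta_2\rho).
\]
Since $b(\rho,\rho)=\delta P/2$ and $\delta^2P=-2\alpha_2^2$, formula \eqref{Sform} becomes
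\begin{equation}\label{Sb}
\Sg[b]=\ell\Big(\frac{b(\rho,\rho)^2}{\rho}\Big)-\frac1{\kappa^2}\int\frac{b(0,\rho)^2}{\rho\sqrt P}\,d\rho .
\end{equation}
Moreover $\B[b]$ is a non-zero multiple of the determinant of the $2\times2$ coefficient matrix of $b$.

Put $b_\pm=(\rho-\rho_\mp)(t-\rho_\pm)$. On the span of $b_\pm$ the function $b(\rho,\rho)$ is a multiple of $R$, and $b(0,\cdot)$ vanishes only for $b=0$. Hence, for every wave,
\begin{equation}\label{neg}
\Sg\text{ is negative definite on }\operatorname{span}(b_+,b_-),\qquad \B[b_\pm]=0 .
\end{equation}

\subsection{Linearization and the Jordan form at the origin}

Replace $A$ by $A+a+iA\theta$ and set $\bu=(a,A\theta)$. The linearization of \eqref{NLS} is $\bu_t=\cL\bu$ with $\cL=\cJ\cH$, where
\[
\cJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\cH\bu=\begin{pmatrix}\mathcal Aa+2\kappa j/A^3\\-j_x/A\end{pmatrix},\qquad j=\rho\theta_x+\frac{2\kappa a}{A},
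\]
and $\mathcal A=-\partial_x^2-\omega-f-2\rho f'-3\kappa^2/\rho^2$ satisfies $\mathcal AA_x=0$. For a transverse wavenumber $k$ in \eqref{NLS2}, $\cH$ is replaced by $\cH+\epsilon k^2$. On $T$-periodic functions,
\begin{equation}\label{form}
\langle\cH\bu,\bu\rangle=\langle\mathcal Aa,a\rangle+\int_0^T j^2/\rho\,dx .
\end{equation}
Call $\bu$ \emph{even} if $a$ is even and $\theta$ is odd, and \emph{odd} in the opposite case. Then $\cH$ preserves parity and $\cJ$ reverses it.

\begin{theorem}\label{T1}
For any $f$ and any wave, let $d_1=\dim\ker\Sg_{11}$ and $d_2=\dim\ker\Sg$. On $T$-periodic functions the following hold.
\begin{enumerate}
\item The generalized kernel of $\cL$ consists of exactly $2d_1$ Jordan blocks of size one, $2-d_1-d_2$ of size two, and $d_2$ of size four.
\item $\cH$ is non-negative on odd functions, and has as many negative eigenvalues as $\Sg_{11}$.
\end{enumerate}
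\end{theorem}

Part (2) is an index formula of the kind found in \cite{BMR}.

\begin{proof}
\emph{Particular solutions.} As in \cite{LBJM}, we differentiate the wave with respect to its parameters. The odd functions $\bu_1=(A_x,AS_x)$ and $\bu_2=(0,A)$ lie in $\ker\cH$. Put $\bz_i=-\cJ\bu_i$ and $\bu_\gamma=\gamma_1\bu_1+\gamma_2\bu_2$, and define $\bz_\gamma$ likewise. For any $\bu$, the quantities $j$ and $e=A_xa_x-A_{xx}a+S_xj$ satisfy
\begin{equation}\label{ej}
e_x=-\bu_1\cdot\cH\bu,\qquad j_x=-\bu_2\cdot\cH\bu .
\end{equation}
The even function $\bw_\xi=\big(\delta A,\ A(\delta S+\beta_1x/2)\big)$ has
\begin{equation}\label{wxi}
\cH\bw_\xi=\bz_\beta,\qquad e=\alpha_1-\beta_2\rho/2,\qquad j=\alpha_2+\beta_1\rho/2 .
\end{equation}
Since $A_{xx}(0)\ne0$, even Cauchy data at $0$ are determined by $e(0)$ and $j(0)$. So the $\bw_\xi$ are all the even solutions of $\cH\bu=\bz_\beta$. Now differentiate $A(x+T)=A(x)$, $S(x+T)=S(x)+\eta$ and $M=\int_0^T\rho\,dx$, and use $2\bz_1\cdot\bu=j-(\rho\theta)_x$. With \eqref{Svec} this gives
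\begin{gather}
\bw_\xi(x+T)-\bw_\xi(x)=-(\Sg\xi)_1\bu_1-(\Sg\xi)_2\bu_2,\label{jump}\\
\langle\bz_1,\bw_\xi\rangle=-(\Sg\xi)_3+\tfrac{\rho_-}2(\Sg\xi)_2,\qquad
\langle\bz_2,\bw_\xi\rangle=-(\Sg\xi)_4-\tfrac{\rho_-}2(\Sg\xi)_1.\label{inner}
\end{gather}

\emph{Proof of (2).} The function $A_x$ is the Dirichlet ground state of $\mathcal A$ on $[0,T/2]$. By \eqref{form}, $\cH\ge0$ on odd functions, with kernel $N_o=\operatorname{span}(\bu_1,\bu_2)$.

Even periodic functions are functions on $[0,T/2]$ with $\theta=0$ at both ends. Consider the subspace of codimension two on which $a$ also vanishes at both ends. The form is positive definite there, because a null vector would be some $\bu_\gamma$, and $S_x(0)\ne S_x(T/2)$ forces $\gamma=0$. A complement, orthogonal for the form, consists of the solutions $\bw_{(\alpha,0)}+\bu_\gamma$, with $\gamma=\gamma(\alpha)$ chosen to make $\theta$ vanish at both ends.

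On this complement the form over the half period is $[aa_x]_0^{T/2}$. At $x=0$ we have $a_x=\gamma_1A_{xx}$, $A_{xx}a=S_x\alpha_2-\alpha_1$ and $\gamma_1S_x+\gamma_2=0$, so $aa_x=-\alpha\cdot\gamma$. By \eqref{jump}, $\bw_{(\alpha,0)}+\frac12\bu_{\Sg_{11}\alpha}$ is even about $T/2$. The same computation at $T/2$ therefore gives $-\alpha\cdot(\gamma-\frac12\Sg_{11}\alpha)$. The form equals $\frac12\Sg_{11}[\alpha]$, which proves (2).

\emph{Proof of (1).} By \eqref{jump} the even kernel $N_e$ of $\cH$ has dimension $d_1$. Let $Z=\operatorname{span}(\bz_1,\bz_2)$, and let $Y$ be the space of even periodic $\bu\perp Z$ with $\cH\bu\in Z$. By \eqref{jump} and \eqref{inner}, $Y=\{\bw_\xi:\Sg\xi=0\}$, which has dimension $d_2$.

We claim that $N_e\cap Y=0$. If $\xi=(\alpha,0)\in\ker\Sg$, then $\delta T=\delta(\kappa T)=0$, so $\alpha_2=0$ and $b=\alpha_1\rho$. Polarizing \eqref{Sb} against $b_+$ gives $\alpha_1\ell(R)=0$. Since $\ell(R)<0$, the claim follows. Equivalently, the pairing between $Z$ and $N_e$ has rank $d_1$.

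The number of blocks of size greater than $l$ is $n_l=\dim(\ker\cL\cap\operatorname{Ran}\cL^l)$. An even $\bu$ lies in $\operatorname{Ran}\cL$ if and only if $\bu\perp Z$, and an odd one if and only if $\cJ\bu\perp N_e$. Thus $n_0=2+d_1$, $n_1=2-d_1$ and $n_2=\dim\cL Y=d_2$. Each element of $Y$ has an odd preimage, which by the claim can be corrected by an element of $N_o$ so as to lie in $\operatorname{Ran}\cL$. Thus $n_3=d_2$.

Finally, let $\bu$ be odd with $\cL^4\bu\in\ker\cL$. Then
\[
\langle\cH\cL^2\bu,\cL^2\bu\rangle=\langle\cH\cL^4\bu,\bu\rangle=0,
\]
so $\cL^2\bu\in N_o$ and $\cL^4\bu=0$. Thus $n_4=0$.
\end{proof}

\section{Modulational Stability Results}

\subsection{The spectrum near the origin}

Let $\mathbf X(\lambda,k)$ be the monodromy matrix of $\cJ(\cH+\epsilon k^2)\bu=\lambda\bu$, and put $\mathcal E(\lambda,\nu,k)=\det(\mathbf X-\exp(\nu)\mathbf I)$. The zeros of $\mathcal E(\cdot,i\mu T,k)$ are the eigenvalues with Floquet exponent $\mu$. The following expansion is due to Audiard and Rodrigues \cite{AR}, and corresponds to the normal forms of \cite{LBJM}. We derive it in our conventions in Appendix \ref{apA}.

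\begin{prop}\label{P1}
Let $\mathbf G=(\langle\bu_i,\bu_l\rangle)$, a positive definite matrix. Then
\[
\mathcal E=\det\begin{pmatrix}\Sg_{11}&\lambda\Sg_{12}+\nu\mathbf I\\ \lambda\Sg_{21}+\nu\mathbf I&\lambda^2\Sg_{22}-\epsilon k^2\mathbf G\end{pmatrix}+O(|(\lambda,\nu,k)|^5).
\]
For $k=0$ the leading term equals $\det(\lambda\Sg+\nu\B)$.
\end{prop}

We call a wave \emph{strictly modulationally stable} if $\det(\Sg+\tau\B)$ has four distinct non-zero real roots $\tau_l$. By \cite{AR}, this means that the Whitham system is of evolution type and strictly hyperbolic at the wave.

It also implies that the $L_2(\mathbb R)$ spectrum of $\cL$ in some disc about the origin is purely imaginary. Indeed, for small real $\mu\ne 0$, Proposition \ref{P1} gives exactly four small eigenvalues, $\lambda_l=i\mu T/\tau_l+O(\mu^2)$. The Hamiltonian symmetry $\lambda\mapsto-\bar\lambda$ permutes them and moves each by $O(\mu^2)$, so it fixes each. Other values of $\mu$ contribute no spectrum near $0$, because $\mathbf X(0,0)$ is unipotent by \eqref{jump}.

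\subsection{Stability to longitudinal perturbations}

\begin{theorem}\label{T2}
Suppose that on $[\rho_-,\rho_+]$
\begin{equation}\label{hyp}
f'\le0,\qquad 4f''+\rho f'''\le0,\qquad 3f'+\rho f''\not\equiv0 .
\end{equation}
Then $\Sg$ has signature $(2,2)$, so that $D>0$, and the wave is strictly modulationally stable. This applies in particular to every wave when $f(\rho)=-\sum_l\zeta_l\rho^{p_l}$ is a finite sum with $\zeta_l>0$ and $p_l\ge1$.
\end{theorem}

The analytic part of the proof is the following lemma.

\begin{lemma}\label{L1}
Under \eqref{hyp} there are affine functions $h_1,h_2$ such that $h_1$ vanishes at a point of $(\rho_-,\rho_+)$, $h_2$ has no zero in $[\rho_-,\rho_+]$, and
\begin{equation}\label{four}
\ell\big((\rho_+-\rho)h_i^2\big)>0,\qquad \ell\big((\rho-\rho_-)h_i^2\big)>0,\qquad i=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $P''''=-(4f''+\rho f''')\ge0$, the divided difference $Q=-P[\rho_-,\rho_+,\rho]$ is concave. Let $Q_0$ be its chord, and define $\ell_0$ by \eqref{ell} with $RQ_0$ in place of $P$. Since $Q=Q_0$ at $\rho_\pm$, for $u\ge0$ we have
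\begin{equation}\label{chord}
\ell(u)-\ell_0(u)=\int u\,\big(Q_0^{-3/2}-Q^{-3/2}\big)R^{-3/2}d\rho\ge0 .
\end{equation}
If $Q_0$ is not constant, then $RQ_0$ is a cubic with three distinct real roots. For that case Appendix \ref{apB} exhibits $h_1,h_2$ satisfying \eqref{four} for $\ell_0$.

Suppose that $Q_0$ is constant. Then $Q>Q_0$ in the interior, because $P'''\not\equiv0$, so \eqref{chord} is strict for $u\not\equiv0$. Rescale the interval to $y\in[-1,1]$ and take $h_1=y$, $h_2=1$. By \eqref{ell}, $\ell_0((1\pm y)y^2)>0$ and $\ell_0(1\pm y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For polynomials $u,q$ of degree at most two put
\[
X(u,q)=\ell\Big(\frac{u+u(0)P/\kappa^2}{\rho}\,q\Big).
\]
Write $b=g_1(\rho)h_1(t)+g_2(\rho)h_2(t)$ with $g_1,g_2$ affine. By \eqref{Sb},
\begin{equation}\label{split}
\Sg[b]=X(g_1^2,h_1^2)+2C(g_1,g_2)+X(g_2^2,h_2^2),\qquad \B[b]=2C_0(g_1,g_2).
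\end{equation}
Here $C(g_1,g_2)=X(g_1g_2,h_1h_2)$ is symmetric, while $C_0$ is antisymmetric and non-degenerate.

\emph{Step 1: the diagonal blocks are positive.} Interpolating $u$ at $0,\rho_-,\rho_+$ gives
\[
X(u,q)=\frac{u(0)}{\kappa^2}\int\frac{\Phi\,q}{P^{3/2}}\,d\rho
+\frac{u(\rho_-)\,\ell((\rho_+-\rho)q)}{\rho_-(\rho_+-\rho_-)}
+\frac{u(\rho_+)\,\ell((\rho-\rho_-)q)}{\rho_+(\rho_+-\rho_-)},
\]
where $\Phi=\rho^{-1}\big(\kappa^2R/(\rho_-\rho_+)-P\big)$. The function $\Phi$ vanishes at $\rho_\pm$ and differs from $F$ by an affine function. Since $f'\le0$, it is concave, and so non-negative. Lemma \ref{L1} now gives $X(g^2,h_i^2)>0$ for all affine $g\neq0$. Together with \eqref{neg}, this shows that $\Sg$ has signature $(2,2)$.

\emph{Step 2: $C$ is indefinite.} Up to a factor, $b_\pm$ corresponds to
\[
g_1=h_2(\rho_\pm)(\rho-\rho_\mp),\qquad g_2=-h_1(\rho_\pm)(\rho-\rho_\mp).
\]
Since $\Sg[b_\pm]<0$, the middle term of \eqref{split} is negative there. That is,
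\[
(h_1h_2)(\rho_\pm)\;C(\rho-\rho_\mp,\ \rho-\rho_\mp)>0 .
\]
The product $h_1h_2$ has opposite signs at $\rho_-$ and $\rho_+$, so $C$ takes both signs.

\emph{Step 3: the roots.} Choose a basis $g^+,g^-$ of affine functions with $C(g^\pm,g^\pm)=0$, and set $\tau_0=-C(g^+,g^-)/C_0(g^+,g^-)\ne0$. Then
\[
(C\pm\tau_0C_0)(g^\pm,\cdot)=0 .
\]
By Step 1, $\Sg\pm\tau_0\B$ is positive definite on the three-dimensional space $\{g_1\in\mathbb Rg^\pm\}$. By \eqref{neg} it is negative at $b_+$. Hence $\det(\Sg\pm\tau_0\B)<0$. On the other hand $\det\Sg>0$ and $\det\B=1$. The quartic $\det(\Sg+\tau\B)$ therefore has signs $+,-,+,-,+$ at $\tau=-\infty,-|\tau_0|,0,|\tau_0|,\infty$, and has four distinct non-zero real roots.
\end{proof}

\subsection{The first genericity condition for power laws}

\begin{theorem}\label{T3}
Let $f(\rho)=\zeta\rho^p$, where either $\zeta<0$ and $p>0$, or $\zeta>0$ and $p\ge1$. Then $\sigma>0$ for every wave.
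\end{theorem}

As in the cubic case \cite{GH}, we use Chebyshev's inequality: two functions of one variable that are monotone in the same sense have non-negative covariance.

\begin{proof}
We must show that $\Sg_{11}$ is indefinite. We use the Binet variable $v=1/\rho$, which ranges over $[v_-,v_+]$. Put $\Delta=v_+-v_-$, $n=p+2$, and
\[
\Pi(v)=v^2P(1/v)=-\kappa^2v^2+2Ev-\omega-W(v),\qquad W''=\zeta pv^{-n}.
\]
With $v_t=v_-+t\Delta$ we have $\Pi(v_t)=\Delta^2t(1-t)(\kappa^2+G(t))$, where
\[
G(t)=W[v_-,v_t,v_+]=\int_0^1W''(v_s)\varphi(s,t)\,ds,\qquad \varphi=\min\Big(\frac st,\frac{1-s}{1-t}\Big).
\]
In particular $G_+:=G(1)=\int_0^1 sW''\,ds$ and $G_-:=G(0)=\int_0^1(1-s)W''\,ds$. Define
\[
\Lambda(s)=\int_0^1\frac{\varphi(s,t)\,dt}{(\kappa^2+G(t))^{3/2}\sqrt{t(1-t)}},
\]
\[
I_0=\int_0^1W''\Lambda\,ds,\quad I_+=-\int_0^1sW'''\Lambda\,ds,\quad I_-=-\int_0^1(1-s)W'''\Lambda\,ds .
\]
These three integrals have the sign of $\zeta$. As a function of $(\kappa^2,v_+,v_-)$,
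\[
\eta=\kappa\int_0^1\big[t(1-t)(\kappa^2+G(t))\big]^{-1/2}dt
\]
has partial derivatives $I_0/2\kappa$, $\kappa I_+/2$ and $\kappa I_-/2$.

By \eqref{rules} and \eqref{Sb}, $\Sg_{11}[\alpha]=2\dot\eta/\kappa$, where the dot is the variation of parameters for which $\dot P=(\alpha_1\rho-\kappa\alpha_2)^2$. Equivalently $\dot\Pi=g^2$, with $g=\alpha_1-\kappa\alpha_2v$. Writing $g_\pm=g(v_\pm)$, this variation changes $\kappa^2$ at the rate $-(g_+-g_-)^2/\Delta^2$ and $v_\pm$ at the rates $\pm g_\pm^2/(\Delta(\kappa^2+G_\pm))$. Hence
\begin{equation}\label{S11}
\Sg_{11}[\alpha]=\frac{I_+\,g_+^2}{\Delta(\kappa^2+G_+)}-\frac{I_-\,g_-^2}{\Delta(\kappa^2+G_-)}-\frac{I_0\,(g_+-g_-)^2}{\kappa^2\Delta^2}.
\end{equation}

\medskip\noindent\emph{The focusing case.} The determinant of \eqref{S11} has the sign of
\begin{equation}\label{two}
\Big(\frac{G_+}{I_+}-\frac{G_-}{I_-}\Big)+\kappa^2\Big(\frac1{I_+}-\frac1{I_-}-\frac\Delta{I_0}\Big).
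\end{equation}
Let $\bar v$ and $\hat v$ be the means of $v$ on $[v_-,v_+]$ for the weights $v^{-n-1}\Lambda$ and $v^{-n}$ respectively. We first show that $\bar v\ge\hat v$.

Let $\Lambda_0=\sqrt{s(1-s)}$. For any constant $c$, the function $\Lambda-c\Lambda_0$ vanishes at $0$ and $1$, and
\[
(\Lambda-c\Lambda_0)''=\big(c/4-(\kappa^2+G)^{-3/2}\big)\Lambda_0^{-3}.
\]
Since $W'''<0$, $G$ is decreasing, so $\Lambda-c\Lambda_0$ is first convex and then concave. It therefore cannot pass from positive to negative values. Thus $\Lambda/\Lambda_0$ is non-decreasing, and $\bar v$ is at least the mean for the weight $v^{-n}\cdot\Lambda_0/v$.

In the variable $\rho$, the measure $v^{-n}dv$ is $\rho^{n-2}d\rho$. The factor $\Lambda_0/v$ is proportional to $\sqrt{R(\rho)}$, which decreases with the distance $t$ from the midpoint $\rho_c$ of $[\rho_-,\rho_+]$. The conditional mean of $v$ given $t$ is
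\[
\frac{(\rho_c+t)^{n-3}+(\rho_c-t)^{n-3}}{(\rho_c+t)^{n-2}+(\rho_c-t)^{n-2}}
=\Big[\rho_c+t\tanh\big((n-3)\operatorname{artanh}(t/\rho_c)\big)\Big]^{-1}.
\]
This is non-increasing in $t$ because $n\ge3$. Chebyshev's inequality gives $\bar v\ge\hat v$.

Now $I_+/I_-=(\bar v-v_-)/(v_+-\bar v)$, and $G_+/G_-$ is the same expression in $\hat v$. So the first bracket in \eqref{two} is non-positive. Since $nW''=-vW'''$, we have $nI_0=(I_++I_-)\bar v$. The second bracket therefore has the sign of $\chi(\bar v)-n$, where
\[
\chi(v)=\frac v{v-v_-}-\frac v{v_+-v}=\frac{vR_1'}{R_1},\qquad R_1=(v-v_-)(v_+-v).
\]
The quadratic $(n-1)R_1-vR_1'=-v^n(v^{1-n}R_1)'$ is concave for $n\ge3$ and has mean zero for the weight $v^{-n}$. By Jensen's inequality it is non-negative at $\hat v$. As $\chi$ is decreasing, $\chi(\bar v)\le\chi(\hat v)\le n-1$. Hence \eqref{two} is negative.

\medskip\noindent\emph{The defocusing case.} Taking $g_+=0$ in \eqref{S11} gives a positive direction. By Theorem \ref{T1}(2), it remains to find a negative direction of $\cH$.

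Let $\langle\cdot\rangle$ denote the average over a period with respect to $dS$. Put $m_l=\langle v^{-l}\rangle$ and $r=m_{n-1}/m_n$. Take $a=A(v-r)$, and choose $\theta$ so that $j$ is the constant $2\kappa(\langle v\rangle-r)$. This value makes $\theta$ periodic. Since $\mathcal AA=-(4\kappa^2/\rho^2+2\rho f')A$, formula \eqref{form} gives
\[
\frac\kappa\eta\langle\cH\bu,\bu\rangle=\kappa^2\langle v_S^2\rangle-4\kappa^2\operatorname{Var}(v)-2\langle W''(v-r)^2\rangle .
\]
The profile equation reads $\kappa^2v_{SS}=2\Pi'(v)$. Multiplying it by $v-\langle v\rangle$ shows that the first two terms add up to $2\operatorname{Cov}(W',v)$. Therefore
\[
\langle\cH\bu,\bu\rangle=\frac{2\eta\zeta p}{\kappa(n-1)}\,\Gamma,\qquad
\Gamma=m_{-1}m_{n-1}-nm_{n-2}+(n-1)\frac{m_{n-1}^2}{m_n}.
\]
We prove $\Gamma>0$ by comparing $v$ with a sinusoid, in the convex order of van Zwet \cite{vZ}. Rescale $S$ to a variable $\vartheta\in[0,\pi]$ on the half period where $v$ increases.

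\emph{(a) $v$ is a convex function of $y=-\cos\vartheta$.} The function $\psi=v_\vartheta$ is positive on $(0,\pi)$ and solves $\psi''+U\psi=0$. Here $U$ is a positive multiple of $2\kappa^2+W''(v)$, so it is increasing. The Wronskian $\psi'\sin\vartheta-\psi\cos\vartheta$ vanishes at both ends, and its derivative $(1-U)\psi\sin\vartheta$ can change sign only from $+$ to $-$. So the Wronskian is non-negative, and $dv/dy=\psi/\sin\vartheta$ is non-decreasing.

\emph{(b) Reduction to a sinusoid.} Choose $v_0$ affine and increasing in $y$, with range $[l_1,l_2]\subset(0,\infty)$, having the same $m_{n-1}$ and $m_n$ as $v$. This is possible because the scale-invariant ratio $m_n^{n-1}/m_{n-1}^n$ exceeds $1$ for $v$, while for $v_0$ it equals $1$ at $l_1=l_2$ and grows like $(l_2/l_1)^{1/2}$ as $l_2/l_1\to\infty$.

Let $\pi N(t)=|\{\vartheta:v>t\}|-|\{\vartheta:v_0>t\}|$, so that
\[
\langle\phi(v)\rangle-\langle\phi(v_0)\rangle=\int\phi'N\,dt .
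\]
We may assume $v\not\equiv v_0$. By (a), $\{v\le v_0\}$ is an interval $[y_1,y_2]$, and $y_1<y_2$ because the moments agree. Put $t_1=v(y_1)$ and $t_2=v_0(y_2)$. Since $v$ and $v_0$ increase, $N\le0$ on $(t_1,t_2)$ and $N\ge0$ outside $[t_1,t_2]$. For $q>1$, the function $t^q$ minus its chord through $t_1,t_2$ has the same sign pattern. Since $\int t^{-n-1}N=\int t^{-n}N=0$, we obtain $\int t^{q-n-1}N\ge0$.

The choices $q=n+1$ and $q=2$ show that passing from $v$ to $v_0$ does not increase $m_{-1}$ and does not decrease $m_{n-2}$. So it suffices to prove $\Gamma>0$ for $v_0$.

\emph{(c) The sinusoid.} Now let $v=v_0$, scaled so that $l_1l_2=1$, and put $R_0=(v-l_1)(l_2-v)$. Integration by parts gives $\langle\phi(v)(v-m_{-1})\rangle=\langle\phi'(v)R_0\rangle$. Applying this to $\phi=v^{1-n}$ and to $\phi=v^{-n}(v-r)$ yields
\[
\Gamma=n(n-1)\,\big\langle v^{-n}(v-r)\,R_0/v\big\rangle .
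\]
This is a positive multiple of the covariance of $v$ and $R_0/v$ for the measure $v^{-n}R_0^{-1/2}dv$. In the variable $s=\log v$, that measure is $\exp((\frac12-n)s)$ times an even one, and $R_0/v=l_1+l_2-2\cosh s$. The conditional mean of $v$ given $|s|$ is
\[
\cosh\big((n-\tfrac32)s\big)\big/\cosh\big((n-\tfrac12)s\big).
\]
Both functions decrease strictly in $|s|$, so the covariance is positive.
\end{proof}

\begin{corr}[Unconditional Jordan structure]\label{C1}
Under the hypotheses of Theorem \ref{T3}, for every wave, $\ker\cL$ is two-dimensional and $\cH$ has exactly one negative eigenvalue. The Jordan blocks at the origin have sizes $(2,2)$ if $D\ne0$ and $(2,4)$ if $D=0$. If $\zeta<0$ and $p\ge1$, the sizes are always $(2,2)$.
\end{corr}

\begin{proof}
By Theorem \ref{T3}, $\Sg_{11}$ has signature $(1,1)$. So $d_1=0$ and $\Sg$ has a positive eigenvalue, and then $d_2\le1$ by \eqref{neg}. Now apply Theorems \ref{T1} and \ref{T2}.
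\end{proof}

\begin{remark}
It is proved in \cite{AR} that a wave is conditionally orbitally stable in $H^1$ under co-periodic perturbations if the Hessian of the action has signature $(2,2)$ and $T_E\neq0$. For $\zeta<0$ and $p\ge1$, the function $Q$ is concave with $Q'<0$. Hence $\rho Q^{-3/2}$ is strictly convex, and $T_E=\ell(\rho)>0$ by \eqref{ell}. By Theorem \ref{T2} that result applies to every wave, which extends the defocusing theorem of \cite{GH} for non-trivial phase waves to all $p\geq1$.
\end{remark}

\subsection{Instability to transverse perturbations}

\begin{corr}[Transverse instability]\label{C2}
Under the hypotheses of Theorem \ref{T3}, every wave is spectrally unstable for \eqref{NLS2}, for both signs of $\epsilon$. More precisely, consider $\cJ(\cH+\epsilon k^2)$ on $T$-periodic functions.
\begin{enumerate}
\item Let $\epsilon=1$, and let $-k_c^2$ be the negative eigenvalue of $\cH$. For $0<|k|<k_c$ there is exactly one eigenvalue with positive real part, and it is real. For $|k|\ge k_c$ there is none.
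\item Let $\epsilon=-1$. There is an eigenvalue $\lambda_1|k|+o(k)$ as $k\to0$, with $\lambda_1>0$.
\item Let $\zeta<0$ and $p\ge1$. For either sign of $\epsilon$ and small $k\ne0$, the four small eigenvalues form one real pair and one imaginary pair.
\end{enumerate}
\end{corr}

\begin{proof}
(1) The mechanism is the one used in \cite{RT}, and parity makes the count exact. By Theorem \ref{T1}(2), $\mathcal P=\cJ^t(\cH+k^2)\cJ\ge k^2$ on even functions. For $\lambda\ne0$, eliminating the odd part of an eigenfunction gives the equivalent problem
\[
(\cH+k^2)\bu=-\lambda^2\mathcal P^{-1}\bu,\qquad \bu\text{ even}.
\]
The form $\langle\mathcal P^{-1}\bu,\bu\rangle$ is equivalent to the squared $H^{-1}$ norm. So this is a self-adjoint problem with discrete spectrum bounded below. Hence $\lambda^2$ is real. By the min-max principle, the number of positive values of $\lambda^2$ equals the number of negative eigenvalues of $\cH+k^2$.

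(2) and (3). Let $\mathbf M=\Sg_{22}-\Sg_{21}\Sg_{11}^{-1}\Sg_{12}$. By Proposition \ref{P1}, as $k\to0$,
\[
k^{-4}\mathcal E(k\lambda_1,0,k)\to-\sigma\det(\lambda_1^2\mathbf M-\epsilon\mathbf G)
\]
locally uniformly in $\lambda_1$. The matrix $\Sg$ has at least two negative eigenvalues and $\Sg_{11}$ has one, so $\mathbf M$ has at least one. For $\epsilon=-1$ the limit therefore has a positive root, and Hurwitz's theorem gives (2). In case (3), $\mathbf M$ has signature $(1,1)$ by Theorem \ref{T2}. The limit then has two simple real roots and two simple imaginary roots. The eigenvalues stay on the axes because the spectrum is symmetric about both.
\end{proof}

\section{The Quintic Equation}

For the defocusing quintic equation, Table 1 of \cite{LBJM} reports no unstable modulational roots in the longitudinal problem and two in each transverse problem. Theorem \ref{T2} and Corollary \ref{C2}(3) prove these entries on the whole parameter domain.

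For the focusing quintic equation, the numerics of \cite{LBJM} indicate that $\sigma$ never vanishes, which Theorem \ref{T3} confirms. They also show a curve on which $D=0$; by Corollary \ref{C1} the long Jordan chain there has length exactly four. Inside that curve they find no elliptic transverse instability near the origin, but they exhibit a wave with unstable spectrum away from the origin. Corollary \ref{C2}(1) shows that all of these waves are unstable.

The same table suggests that focusing quintic waves are always modulationally unstable to longitudinal perturbations. This fails for widely separated pulses of nearly opposite phase. Such pulse trains were studied by formal asymptotics by Arnold \cite{Ar}.

\begin{prop}\label{P2}
Let $F=\rho^3$ and $\omega=-1$. For every sufficiently small $E>0$ there is $\kappa_0>0$ such that the waves with $0<\kappa<\kappa_0$ are strictly modulationally stable.
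\end{prop}

\begin{proof}
Here $P=-\kappa^2+2E\rho+\rho^2-\rho^4$. Put $L_l=\ell(\rho^l)$. By \eqref{Sb} and $\ell(P')=0$,
\begin{gather*}
K_{EE}=L_1,\quad K_{E\omega}=-L_2/2,\quad K_{\omega\omega}=L_3/4,\quad K_{E\kappa}=-\kappa L_0,\quad K_{\kappa\omega}=\kappa L_1/2,\\
K_{\kappa\kappa}=\ell(2E+\rho-\rho^3)=3L_3-L_1 .
\end{gather*}
At $\kappa=0$ the roots $\rho_-=0$ and $\rho_+$ are still simple, so $\Sg$ extends continuously to $\kappa=0$. It suffices to treat this limit. Ordering the variables as $(\alpha_1,\beta_2,\beta_1,\alpha_2)$, we get $\det(\Sg+\tau\B)=\det(\mathbf{UV}-\tau^2\mathbf I)$ with
\[
\mathbf U=\begin{pmatrix}L_1&-L_2/2\\-L_2/2&L_3/4\end{pmatrix},\qquad
\mathbf V=\begin{pmatrix}-M/4&-T/2\\-T/2&3L_3-L_1\end{pmatrix}.
\]
Now let $E\to0$. Then $M\to\int_0^1(1-\rho^2)^{-1/2}d\rho=\pi/2$. The part of $L_1$ coming from $\rho>1/2$ stays bounded. On $[0,1/2]$, the substitution $\rho=2Et$ and dominated convergence give
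\[
L_1\sim-\frac1{2E}\int_0^\infty\frac{dt}{t^{1/2}(1+t)^{3/2}}=-\frac1E .
\]
Since $T_E=L_1$, we have $T\sim\log(1/E)$. Applying \eqref{rules} to $4P-\rho P'=6E\rho+2\rho^2$, and to its product with $\rho$, gives
\[
L_2=-T-3EL_1\sim-T,\qquad L_3=-3EL_2=O(ET).
\]
Consequently $\operatorname{tr}\mathbf{UV}\sim M/(4E)$ and $\det\mathbf{UV}\sim MT^2/(16E)$. For small $E$, the matrix $\mathbf{UV}$ therefore has two distinct positive eigenvalues.
\end{proof}

\section{Conclusion}

The Jordan form at the origin is determined in all cases by the nullities of $\Sg_{11}$ and $\Sg$. For defocusing powers $p\ge1$ both nullities vanish, so the conclusion of \cite[Theorem 1]{LBJM} holds with no genericity assumption. Every non-trivial phase wave of these equations is modulationally stable in one dimension and unstable in two.

Theorem \ref{T2} concerns only the spectrum near the origin, and does not exclude longitudinal instabilities elsewhere. The range $0<p<1$ is not covered by Theorem \ref{T2} or by the focusing half of Theorem \ref{T3}. It also remains to describe the full set of modulationally stable focusing waves, which is non-empty by Proposition \ref{P2}.

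\appendix

\section{Expanding the Evans function}\label{apA}

Let $\bu$ solve $\cH\bu=-\lambda\cJ\bu-\epsilon k^2\bu$ with the same Cauchy data at $0$ as $\bu_\beta+\bw_\xi$, where now $\xi=(\alpha,\lambda\beta)$. We count $\alpha,\lambda,\nu,k$ as first order and $\beta$ as order zero. By \eqref{wxi}, $\bu=\bu_\beta+\bw_\xi+O(2)$ on $[0,T]$.

As coordinates on Cauchy data, use the coefficients of the odd part in the basis $\bu_1,\bu_2$, followed by $e$ and $j$. The map from $(\alpha,\beta)$ to these coordinates at $x=0$ has determinant one. By \eqref{jump}, the first two coordinates of the data at $T$ minus $\exp(\nu)$ times the data at $0$ are
\[
r_i=-(\Sg\xi)_i-\nu\beta_i+O(2),\qquad i=1,2.
\]
By \eqref{ej}, the increments of $e$ and $j$ over a period are $\lambda\langle\bz_i,\bu\rangle+\epsilon k^2\langle\bu_i,\bu\rangle$ for $i=1,2$. Also $\langle\bz_i,\bu_\beta\rangle=0$ by parity. Using \eqref{wxi} and \eqref{inner}, the last two coordinates are
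\begin{align*}
&-\lambda(\Sg\xi)_3-\nu\alpha_1+\epsilon k^2(\mathbf G\beta)_1-\tfrac12\lambda\rho_-r_2+O(3),\\
&-\lambda(\Sg\xi)_4-\nu\alpha_2+\epsilon k^2(\mathbf G\beta)_2+\tfrac12\lambda\rho_-r_1+O(3).
\end{align*}
Row operations remove the terms in $r_1$ and $r_2$. Taking the determinant of this linear map of $(\alpha,\beta)$ proves Proposition \ref{P1}.

\section{Evaluating the comparison integrals}\label{apB}

An affine change of variable, possibly reversing orientation, turns $RQ_0$ into a positive multiple of $P_0=y(m-y)(1-y)$ on $[0,m]$, where $m=1-d^2$ and $0<d<1$. We must find one $r\in(0,m)$ and one $r\notin[0,m]$ for which $\ell_0$ is positive on both $(m-y)(y-r)^2$ and $y(y-r)^2$.

Let $J=\int_0^mP_0^{-1/2}dy$, and let $1-\varepsilon$ be the mean of $y$ for the measure $P_0^{-1/2}dy$. The involution $1-y\mapsto d^2/(1-y)$ preserves this measure. So the arithmetic-geometric mean inequality gives $d<\varepsilon<1$. For each root $y_i\in\{0,m,1\}$,
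\[
\frac{d}{dy}\,\frac{2\sqrt{P_0}}{y-y_i}=\frac1{\sqrt{P_0}}\Big(y-y_i-\frac{P_0'(y_i)}{y-y_i}\Big),
\]
and the finite part integral of the left side vanishes. For a cubic $u$ with leading coefficient $u_3$, partial fractions for $u/P_0$ then give
\[
\frac{\ell_0(u)}J=-u_3+\sum_i\frac{y_i-1+\varepsilon}{P_0'(y_i)^2}\,u(y_i).
\]
After division by $J$, the two quantities of interest are
\begin{align*}
\Psi_1&=1-\frac{(1-\varepsilon)r^2}{m}-\frac{\varepsilon(1-r)^2}{d^2},\\
\Psi_2&=-1+\frac{(\varepsilon-d^2)(m-r)^2}{md^4}+\frac{\varepsilon(1-r)^2}{d^4}.
\end{align*}
For $r=1-d\in(0,m)$ they are
\[
\Psi_1=\frac{2d(1-\varepsilon)}{1+d}>0,\qquad \Psi_2=\frac{2(\varepsilon-d^2)}{d^2(1+d)}>0 .
\]
For $r=1+d/3>m$ both are increasing functions of $\varepsilon$. Replacing $\varepsilon$ by $d$ gives
\[
\Psi_1>\frac{2d(1-d)}{9(1+d)}>0,\qquad \Psi_2>\frac{2(1-d)}{9d(1+d)}>0 .
\]
So $h_1=y-1+d$ and $h_2=y-1-d/3$ have the properties required in Lemma \ref{L1}.

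\end{document}
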